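\documentclass[prl,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\x}{{\bf x}}
\newcommand{\y}{{\bf y}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{{\rm Tr}\,}

\begin{document}

\title{Yang-Yang Thermodynamics of Bosons in Three-dimensional Traps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Experiments on Bose gases in elongated traps are often done at temperatures comparable to the transverse level spacing. They are analyzed with the `modified Yang-Yang' model, which has a Lieb-Liniger gas in the lowest transverse mode and an ideal gas in each of the others. The reduction from 3D to 1D has been proved for the ground state and, with errors that grow with the particle number, for low-lying levels. Here we derive the modified Yang-Yang model from the 3D many-body Hamiltonian, for any repulsive interaction of finite range, including hard spheres. The bounds are uniform in the size of the system and in the longitudinal potential, and they hold up to any fixed multiple of the transverse gap in temperature. The error is small on the scale of the interaction energy even at the quasicondensate crossover, where that energy is a vanishing fraction of the thermal energy.
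\end{abstract}

\maketitle

Bose gases in long, thin traps provide quantitative tests of the 1D delta-function gas of Lieb and Liniger \cite{LL} and of its thermodynamics, found by Yang and Yang \cite{YY}. In many experiments the temperature is high enough to populate excited transverse modes. Van Amerongen et al.\ \cite{amer} proposed to treat the lowest mode as a Yang-Yang gas and every other mode as an ideal Bose gas. This `modified Yang-Yang' model describes measured density profiles and fluctuations well \cite{amer,armijo}, but to our knowledge it has not been derived from the Schr\"odinger equation.

The first rigorous passage from 3D to the Lieb-Liniger gas is due to Lieb, Seiringer and Yngvason \cite{LSY1,LSY2}. They determined the ground state energy and density in power-law traps when the scattering length $a$ is small compared to the trap radius $r$. Seiringer and Yin \cite{SY} extended the comparison to eigenvalues whose \emph{total} energy lies below the transverse gap, and noted that box localization then gives bounds on the free energy. For $n$ particles their relative error contains the term $n^2(na/r)^{3/8}$, so a box may hold only $n\ll(r/a)^{3/19}$ particles. Thermally excited transverse modes lie outside their spectral window. For the dynamics in the Gross-Pitaevskii limit see \cite{BT}, and for the free energy without confinement see \cite{S,Yin,BOS}.

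In this paper we extend the reduction of \cite{LSY1} to all temperatures $T\lesssim 1/r^2$ and to arbitrary longitudinal potentials, with explicit errors and no restriction on the particle number.

In units where $\hbar=2m=k_B=1$, and with $\x=(\x^\perp,z)$, the Hamiltonian is
\beq\label{ham}
H_N=\sum_{j=1}^N\Big(-\nabla_j^2+r^{-2}V^\perp(\x_j^\perp/r)+V(z_j)\Big)+\sum_{i<j}v_a(|\x_i-\x_j|),
\qquad v_a(t)=a^{-2}v(t/a).
\eeq
The interaction $v$ has values in $[0,\infty]$, finite range $R_0$ and scattering length $1$. The transverse potential $V^\perp\ge0$ is assumed to grow at least like some positive power, and to satisfy $V^\perp(\y')\le C(1+V^\perp(\y))$ for $|\y-\y'|\le1$. This is a little more than is asked in \cite{LSY1}, and it holds for all power laws. The longitudinal potential $V\ge0$ is locally bounded on an open interval, possibly $\R$, and infinite outside it. We require only that $\int e^{-V/2T}dz<\infty$, so hard walls, lattices and disorder are allowed.

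Let $e^\perp$ and $b>0$ be the ground state energy and normalized ground state of $-(\nabla^\perp)^2+V^\perp$, and let $0<\omega_1\le\omega_2\le\cdots$ be its excitation energies. The coupling constant is that of \cite{olshanii,LSY1},
\beq
g=\frac{8\pi a}{r^2}\int b^4 .
\eeq
We measure the chemical potential $\mu$ from $e^\perp/r^2$, so the grand potential is
\beq
\Omega^{\rm QM}=-T\ln\sum_{N\ge0}\Tr\exp\big[-(H_N-Ne^\perp/r^2-\mu N)/T\big],
\eeq
with traces over symmetric functions. Let $\Omega^{\rm 1D}(t,g)$ be the grand potential, at the same $T$ and $\mu$, of 1D bosons with Hamiltonian
\beq\label{ham1}
\sum_j\big(-t\,\partial_{z_j}^2+V(z_j)\big)+g\sum_{i<j}\delta(z_i-z_j).
\eeq
Let $\Omega^\perp$ be the sum over $m\ge1$ of the grand potentials of ideal 1D Bose gases with one-particle Hamiltonians $-\partial_z^2+V+\omega_m/r^2$. The modified Yang-Yang model replaces $\Omega^{\rm QM}$ by $\Omega^{\rm 1D}(1,g)+\Omega^\perp$.

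An estimate with an unspecified relative error $o(1)$ would not justify this model. The crossover from the ideal gas to the quasicondensate occurs at the 1D density $\rho\sim(T^2/g)^{1/3}$ \cite{BKS}. For $T\sim1/r^2$ the interaction energy density $g\rho^2$ is then only a fraction $(a/r)^{1/3}$ of the thermal energy density $T^{3/2}$, and a single correlation length contains about $(r/a)^{2/3}$ particles. We therefore keep track of two errors separately: $\eps$ for the coupling constant, and a much smaller $\eta$ for the kinetic energy.

\begin{thm}
Fix $T_0>0$ and $0<\kappa\le1/20$. There are constants $\theta_0>0$ and $C$, depending only on $V^\perp$, $R_0$, $T_0$ and $\kappa$, with the following property. Let $0<\theta\le\theta_0$, $\eps=\theta^\kappa$ and $\eta=\theta^{1-13\kappa}$. If
\beq
a/r\le\theta^2,\qquad r^2\mu\le\theta,\qquad 0<r^2T\le T_0,
\eeq
then, for every $V$,
\beq\label{main}
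\Omega^{\rm 1D}\big(1-C\eta,(1-C\eps)g\big)-\mathcal R\ \le\ \Omega^{\rm QM}-\Omega^\perp\ \le\ \Omega^{\rm 1D}\big(1+C\eta,(1+C\eps)g\big)+\mathcal R,
\eeq
where
\[
\mathcal R=C\eta\,\frac Tr\,\exp\Big[\frac{\mu-\omega_1/(4r^2)}T\Big]\int e^{-V(z)/2T}dz .
\]
\end{thm}

Since $V$ is arbitrary, (\ref{main}) also controls the density, by variation of $V$. We describe three consequences, which are proved after the Theorem.

\medskip\noindent$\bullet$ {\bf Case 1, the ground state:}
Let $E^{\rm QM}(N)$ and $E^{\rm 1D}(N)$ be the ground state energies of (\ref{ham}) and of (\ref{ham1}) with $t=1$. Put
\[
\mu_N=\inf_{\|\varphi\|_2=1}\Big\{\int\big(|\varphi'|^2+V|\varphi|^2\big)+gN\|\varphi\|_\infty^2\Big\}.
\]
If $\sqrt{a/r}+r^2\mu_N$ is small, then, uniformly in $N$ and $V$,
\beq\label{gs}
\big|E^{\rm QM}(N)-Ne^\perp/r^2-E^{\rm 1D}(N)\big|\le C\big(\sqrt{a/r}+r^2\mu_N\big)^{1/20}E^{\rm 1D}(N).
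\eeq
The traps of \cite{LSY1} are $V_L(z)=L^{-2}|z/L|^s$. With $\bar\rho$ the mean density defined there, a function $\varphi$ of width $N/\bar\rho$ gives $\mu_N\le C(L^{-2}+g\bar\rho)$. Also $r^2g\bar\rho\le r^2\bar\rho\min\{\bar\rho,g\}+(rg)^2$. Hence the relative error in (\ref{gs}) tends to zero in all five parameter regions of that paper.

\medskip\noindent$\bullet$ {\bf Case 2, the equation of state:}
The pressure of the homogeneous gas (\ref{ham1}), with $t=1$ and periodic boundary conditions, is analytic in $\mu$ and is given by \cite{YY,DLP}
\begin{gather*}
p^{\rm YY}(T,\mu,g)=\frac T{2\pi}\int\ln\big(1+e^{-\epsilon(k)/T}\big)dk,\\
\epsilon(k)=k^2-\mu-\frac T{2\pi}\int\frac{g\,\ln(1+e^{-\epsilon(q)/T})}{g^2/4+(k-q)^2}\,dq .
\end{gather*}
Let $p^{\rm QM}$ and $p^\perp$ be the limits of $-\Omega^{\rm QM}/L$ and $-\Omega^\perp/L$ for a tube of length $L\to\infty$ with hard end walls. They exist by superadditivity. Under the hypotheses of the Theorem,
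\beq\label{press}
(1-C\eta)\,p^{\rm YY}\big(T,\mu,(1+C\eps)g\big)\le p^{\rm QM}-p^\perp\le(1+C\eta)\,p^{\rm YY}\big(T,\mu,(1-C\eps)g\big).
\eeq
For each of these pressures let $f(\rho)=\sup_\mu[\mu\rho-p]$ be the free energy per unit length. Choose $\theta=C_0(\sqrt{a/r}+a\rho)$ with $C_0$ a large constant. If $\theta\le\theta_0$, then
\beq\label{free}
\Big|f^{\rm QM}(\rho)-\min_{0\le\rho'\le\rho}\big[f^{\rm YY}(\rho')+f^\perp(\rho-\rho')\big]\Big|
\le C\eps\rho^2\min\{g,\rho+\sqrt T\}+C\eta T\min\{\rho,\sqrt T\}.
\eeq
For $\kappa=1/52$ we have $\eta\le C(a/r)^{3/8}+C(a\rho)^{3/4}$. The right side of (\ref{free}) is then $o(g\rho^2)$ as $a/r\to0$ and $a\rho\to0$, uniformly for $r^2T\le T_0$ and $\rho\ge c\,(T^2/g)^{1/3}$, with any fixed $c>0$. This covers the crossover and the quasicondensate.

\medskip\noindent$\bullet$ {\bf Case 3, the trapped gas at intermediate coupling:}
Take $V=V_L$ and put $\gamma=(N/L)N^{-2/(s+2)}$ as in \cite{LSY1}, where $N$ is now a parameter that fixes the order of the particle number. Let $N\to\infty$ and $a/r\to0$, at any relative rate, with $\tilde T=T/\gamma^2$, $\tilde\mu=\mu/\gamma^2$ and $\tilde g=g/\gamma$ fixed. Then the density of the 3D Gibbs state, integrated over $\x^\perp$, satisfies
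\beq\label{dens}
\gamma^{-1}\hat\rho^{\rm QM}(Nx/\gamma)\to\partial_\mu p^{\rm YY}(\tilde T,\tilde\mu-|x|^s,\tilde g)
\eeq
when tested against bounded continuous functions. This is the counterpart at positive temperature of Region 4 in \cite{LSY1}.

\medskip
We now prove the Theorem. We first compare the 3D and 1D Hamiltonians as quadratic forms on states whose local density is not too high (Lemmas 1 and 2). Next we show that regions of high density can be discarded from the partition function (Lemmas 3 and 4). The remaining error involves only the excited modes and is treated in Lemma 5.

Set $r=1$ and $\beta=1/T$. The letters $C,c$ denote positive constants of the kind allowed in the Theorem, and $\theta$ is small. Define
\beq
\ell=\theta^{-1/2},\qquad \lambda=\frac1{\eps\ell},\qquad M=\frac\lambda a,\qquad d=\frac\lambda{\eps^8},\qquad R=\frac a\eps .
\eeq
Then $R\ll d\ll1$, $\lambda\ll\eps$, $\eta=\lambda d/\eps^3\ll\eps$ and $\eps M\ge\theta^{-3/2}$. We divide the $z$-axis into \emph{windows} $I_\alpha$ of length $\ell$, and independently into \emph{cells} of length $d$. Let $n_\alpha$ be the number of particles in $I_\alpha$. A configuration is \emph{sparse} if all $n_\alpha\le M$, and a wave function is sparse if it vanishes on all other configurations.

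Put $A=-(\nabla^\perp)^2+V^\perp-e^\perp$ and $h=-\partial_z^2+A$. Let $P$ project onto $b$ in the transverse variable, let $Q=1-P$, and let $\Pi$ project onto the modes with $A\le\eps^{-2}$. The heat kernel of $A+e^\perp$ at time $\eps^2$ is bounded by the free one, and hence
\beq\label{low}
|\psi(\x^\perp)|^2\le C\eps^{-2}\|\psi\|_{L^2(\R^2)}^2\qquad\text{if }\psi=\Pi\psi .
\eeq
On the bosonic Fock space $\F$, with number operator $\N$, define
\[
K=\sum_ih_i,\qquad \V=\sum_iV(z_i),\qquad H_0=K+\sum_{i<j}v_a,\qquad W=g\sum_{i<j}\delta(z_i-z_j)P_iP_j .
\]
Write $K=K_<+K_>$ with $K_<=\sum_i h_i\Pi_i$, and let $\F_<$ be the Fock space over the range of $\Pi$. For a form $G$ put $Z[G]=\Tr e^{-\beta(G+\V-\mu\N)}$, and let $Z_s[G]$ be the same for the form restricted to sparse functions. We abbreviate
\[
B=e^{\beta(\mu-\omega_1/4)}\int e^{-\beta V/2},
\]
so that an error $C\eta B$ in $\ln Z$ is allowed.

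Let $p_k$ and $q_k$ count the particles in cell $k$ that are in the ranges of $P$ and $Q$. Let $u(z,z')=1/d$ if $z,z'$ lie in the same cell and $0$ otherwise, and write $u_{ij}=u(z_i,z_j)$. Define
\begin{gather*}
D=a\sum_{i\ne j}u_{ij}P_iP_j=\frac ad\sum_kp_k(p_k-1),\qquad
D'=a\sum_{i\ne j}u_{ij}Q_i=\frac ad\sum_kq_k(p_k+q_k-1),\\
X=\frac\eps M\sum_kq_k\min\{q_k,2M\}.
\end{gather*}
The comparison Hamiltonians are, with a large constant $C_1$,
\begin{align*}
G_+&=(1+C_1\eta)K+(1+C_1\eps)W+C_1X&&\text{on }\F_<,\\
G_-&=(1-C_1\eta)K_<+\tfrac15\eps K_>+(1-C_1\eps)W-C_1X&&\text{on }\F.
\end{align*}
Neither of them couples the lowest mode to the excited modes.

Two elementary tools will be used repeatedly. The first concerns a function $\varphi\in H^1(I)$, possibly vector valued, and probability measures $m,m'$ on the interval $I$. Since $|\varphi(z)-\int\varphi\,dm'|^2\le|I|\int_I|\varphi'|^2$,
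\beq\label{sob}
\int|\varphi|^2dm\le(1+t)\Big|\int\varphi\,dm'\Big|^2+\frac{2|I|}t\int_I|\varphi'|^2\qquad(0<t\le1).
\eeq
We apply this in the variable $z_i$ with $I=[z_j-d,z_j+d]$. In a sparse configuration no point lies in more than $2M$ such intervals. Consider a sum $a\sum_{i\ne j}m(z_i-z_j)O_{ij}$, where $m$ is a probability measure on $[-d,d]$ and $O_{ij}$ is a transverse projection. On sparse functions we may replace $m(z_i-z_j)$ by $u_{ij}$, or conversely, at the cost of a factor $1+t$ and an error $Ct^{-1}\lambda dK=Ct^{-1}\eps^3\eta K$. In particular, on sparse functions,
\beq\label{DW}
(1-C\eps)W-C\eta K\le\frac g{2a}D\le(1+C\eps)W+C\eta K,\qquad \eps^{-3}D'\le\eps D+CX .
\eeq
The last inequality follows from $q(p+q-1)\le\eps^4p(p-1)+2\eps^{-4}q^2$ and $\eps^{-7}a/d=\eps/M$.

The second tool is localization in Fock space (see, e.g., \cite{lewin}). Let $\phi_i$ be Lipschitz functions of the configuration, covariant under permutations. We \emph{keep} particle $i$ with amplitude $\cos\phi_i$ and \emph{remove} it with amplitude $\sin\phi_i$. That is, with $\chi_J=\prod_{i\in J}\cos\phi_i\prod_{i\notin J}\sin\phi_i$, the functions $\chi_J\Psi$ define an isometry $\F\to\F\otimes\F$. Pointwise,
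\beq\label{ims}
\sum_J|\nabla_k(\chi_J\Psi)|^2=|\nabla_k\Psi|^2+\sum_i|\nabla_k\phi_i|^2|\Psi|^2 .
\eeq
If an isometry conserves the total particle number and does not increase the energy, then by the min-max principle the target system has the larger partition function.

We begin with the upper bound. Multiplication by a Jastrow factor changes norms by an amount exponential in the volume, which makes the entropy hard to control. We combine it with a change of coordinates that restores the norm exactly. Point transformations of pairs are known in many-body physics \cite{EG}. The one used here moves only transverse coordinates, and so it leaves $\V$ unchanged.

\begin{lem}
There is an isometry $U$ from the sparse functions in $\F_<$ into $\F\otimes\F$ that conserves the total $\N$ and $\V$ and satisfies
\[
U^*\big[H_0\otimes1+1\otimes(K+R^{-2}\N)\big]U\le(1-\eta)G_+ .
\]
\end{lem}

\begin{proof}
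\emph{One pair.} Let $f_0$ be the zero energy scattering solution of $v_a$. It obeys $(1-a/|\x|)_+\le f_0\le1$ and $0\le f_0'\le1/|\x|$, and $f_1=\min\{f_0/f_0(R),1\}$ satisfies $\int(2|\nabla f_1|^2+v_af_1^2)=8\pi a/(1-\eps)$ \cite[App.~C]{book}. The mass missing at height $z$ is
\[
m(z)=\int(1-f_1^2)\,d^2\x^\perp=2\pi\int_{|z|}^\infty\big(1-f_1(t)^2\big)t\,dt .
\]
It vanishes for $|z|\ge R$, and $m\le CaR$, $|m'|\le Ca$. Take a smooth radial $\zeta\ge0$ on $\R^2$ with integral $1$ and support in $1<|\y|<2$, and put
\[
f^2=f_1^2+m(z)R^{-2}\zeta(\x^\perp/R).
\]
Then $f=1$ outside the cylinder $\mathcal C=\{|\x^\perp|<2R,\ |z|<R\}$. On the support of the added term $|\nabla f|\le Ca/R^2$, so
\beq\label{scat}
\int\big(2|\nabla f|^2+v_af^2\big)\le8\pi a(1+C\eps).
\eeq

With $\varrho=|\x^\perp|$ define
\[
\tau(\x)=\big(t(\varrho,z)\,\x^\perp/\varrho,\ z\big),\qquad t(\varrho,z)^2=2\int_0^\varrho f(\varrho',z)^2\varrho'\,d\varrho' .
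\]
The map $\tau$ has Jacobian $f^2$ and is the identity outside $\mathcal C$. Up to null sets it maps $\mathcal C\cap\{f>0\}$ bijectively onto $\mathcal C$.

We claim that $\tau$ has Lipschitz constant at most $C$. Clearly $t\le\varrho$. For $\varrho\le R$ we have $\partial_\varrho(f_1^3\varrho^2)\le8f_1^2\varrho=4\partial_\varrho t^2$. Hence $t^2\ge f_1^3\varrho^2/4$ and $\partial_\varrho t=f_1^2\varrho/t\le2$. Moreover $|\partial_zf_1|\le2|z|/(\varrho^2+z^2)$, so $\int_0^\infty|\partial_zf_1|^2\varrho\,d\varrho\le2$, and Schwarz's inequality gives $|\partial_zt|\le2$. For $R\le\varrho\le2R$ the claim follows from $t\ge R/2$, $f\le C$ and $|m'|\le Ca$.

\emph{Isolated pairs.} On configurations in which no particle has two others within distance $3R$, let $\mathcal T$ apply $\tau$ to the relative coordinate of every pair with $\x_i-\x_j\in\mathcal C$, keeping its center of mass fixed. These pairs are disjoint, and each particle moves by less than $R$. Suppose that $\Phi$ vanishes whenever some particle has two others within distance $6R$. By approximation we may take $\Phi$ locally Lipschitz. Put
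\[
\Psi=(\Phi\circ\mathcal T)\prod_{\rm pairs}f(\x_i-\x_j).
\]
This function vanishes near the boundary of the domain of $\mathcal T$, and we extend it by zero. Pushing the pairs of a configuration in the support of $\Phi$ apart with $\tau^{-1}$ creates no new pairs. Hence almost every such configuration has exactly one preimage with $\prod f>0$, and $\|\Psi\|=\|\Phi\|$.

For paired particles use $|x+y|^2\le(1+\eps)|x|^2+2\eps^{-1}|y|^2$, where $x$ is the term containing $\nabla f$. A change of variables, the Lipschitz bound and the assumption on $V^\perp$ give
\beq\label{up1}
\langle\Psi,H_0\Psi\rangle\le\Big\langle\Phi,\Big[K+\sum_{i<j}w(\x_i-\x_j)\Big]\Phi\Big\rangle
+\frac C\eps\sum_i\int_{i\ \rm paired}\Big(|\nabla_i\Phi|^2+\big(1+V^\perp(\x_i^\perp)\big)|\Phi|^2\Big).
\eeq
Here $w=(1+\eps)\big(2|\nabla f|^2/f^2+v_a\big)\circ\tau^{-1}\ge0$ is supported in $\mathcal C$, and $\int w\le8\pi a(1+C\eps)$ by (\ref{scat}).

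\emph{General states.} Let $\Phi\in\F_<$ be sparse. First remove particles, with $\phi_i$ a function of the distance from $\x_i$ to its second nearest neighbor: $\pi/2$ up to $6R$, zero beyond $7R$, and linear in between. Then apply the preceding map to the kept particles. This defines $U$.

Sum (\ref{up1}) over $J$, using (\ref{ims}) and $w\ge0$. The left side in the Lemma is then bounded by the right side of (\ref{up1}) for the original $\Phi$, plus the expectation of
\[
\frac C{\eps R^2}\sum_{i,j,k\ \rm distinct}1\big(|\x_i-\x_j|<7R\big)\,1\big(|\x_i-\x_k|<7R\big).
\]
This term covers both the localization error and the energy $R^{-2}$ assigned to each removed particle.

Apply (\ref{low}) in the transverse variables of the neighbors of particle $i$. In both error terms this replaces the indicator of a neighbor $j$ by $C\eps^{-2}R^2\,1(|z_i-z_j|<7R)$. Put $Y=\sum_{i\ne j}1(|z_i-z_j|<7R)$. By (\ref{sob}), $Y\le C\eps^{-1}(D+D'+K)$. The two errors are therefore at most
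\[
C\eps^{-5}R^2M(K+Y)\le Cad\,(K+D+D')\le C\eta\,(K+D+D').
\]

Finally, since $w\ge0$,
\[
w\le(1+\eps)P_iP_j\,w\,P_iP_j+2\eps^{-1}(1-P_iP_j)\,w\,(1-P_iP_j).
\]
Let $\bar w(z)=\int w\,d^2\x^\perp$. By Young's inequality and (\ref{low}), the right side is bounded on $\F_<$ by
\[
\bar w(z_i-z_j)\Big[(1+\eps)\|b\|_4^4\,P_iP_j+C\eps^{-3}(Q_i+Q_j)\Big].
\]
Replace $\bar w$ by $u$, with $t=\eps$ in the first term and $t=1$ in the second. This gives
\[
\sum_{i<j}w\le(1+C\eps)\frac g{2a}D+C\eps^{-3}D'+C\eta K ,
\]
and (\ref{DW}) completes the proof.
\end{proof}

For the lower bound we need a substitute for Dyson's Lemma \cite{dyson}. As in its generalization by Lieb, Seiringer and Solovej \cite{LSS}, only the kinetic energy of high modes will be spent. The scatterers need not be separated from each other, because their mutual screening is estimated by an electrostatic argument.

\begin{lem}
On sparse functions, $(1-\eta)H_0\ge G_-$.
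\end{lem}

\begin{proof}
We may assume that $v$ is bounded. Truncating it at a large height lowers $H_0$ and changes $a$ arbitrarily little, and our constants depend on $v$ only through $R_0$. Then $\sigma=\frac12v_af_0\ge0$ has integral $4\pi a$, and $1-f_0=\sigma*(4\pi|\x|)^{-1}$.

Fix points $\y_j$, and let $v_j,\sigma_j$ be the translates of $v_a,\sigma$ to these points. For $\psi,\chi\in H^1(\R^3)$ and complex numbers $c_j$, completing squares gives
\begin{align*}
\tfrac12\int v_j|\psi|^2&\ge2\,{\rm Re}\,\bar c_j\int\sigma_j\psi-|c_j|^2\int\sigma f_0,\\
\|\chi\|_{H^1}^2&\ge-2\,{\rm Re}\sum_j\bar c_j\int\sigma_j\chi-\sum_{j,k}|c_jc_k|\,\big\langle\sigma_j,(1-\nabla^2)^{-1}\sigma_k\big\rangle .
\end{align*}
The diagonal matrix elements are at most $\int\sigma(1-f_0)$. By Newton's theorem the others are at most $Ca^2e^{-|\y_j-\y_k|}/|\y_j-\y_k|$. Add the inequalities, use $2|c_jc_k|\le|c_j|^2+|c_k|^2$, and optimize over the $c_j$. Writing $\y_j=(\y_j^\perp,z_j)$, we obtain
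\beq\label{dys}
\|\chi\|_{H^1}^2+\tfrac12\sum_j\int v_j|\psi|^2\ge\sum_j\frac{|\int\sigma_j(\psi-\chi)|^2}{4\pi a(1+\Lambda_j)},
\qquad \Lambda_j=Ca\sum_{k\ne j}\frac{e^{-|z_j-z_k|}}{|\y_j^\perp-\y_k^\perp|}.
\eeq

Choose $\chi=(1-\Pi)\psi$. Then $\|\chi\|_{H^1}^2\le(1+C\eps^2)\langle\chi,h\chi\rangle$. We multiply (\ref{dys}) by $1-\eps$, which leaves $\frac12\eps h(1-\Pi)$ and all of $h\Pi$ unused.

Write $\Pi\psi=b\varphi+\psi_1$ with $\psi_1=Q\Pi\psi$, and put $\tilde b(\y)=(4\pi a)^{-1}\int\sigma(\x)b(\y+\x^\perp)d\x$. Then
\[
\int\sigma_jb\varphi=4\pi a\,\tilde b(\y_j^\perp)\int\varphi\,dm_j
\]
with a probability measure $m_j$ supported within $R_0a$ of $z_j$. Also $|\int\sigma_j\psi_1|^2\le4\pi a\int\sigma_j|\psi_1|^2$, and (\ref{low}) applies to $\psi_1$. Separate the two contributions with $|x+y|^2\ge(1-\eps)|x|^2-\eps^{-1}|y|^2$. Then use (\ref{sob}), with $t=\eps$ for $\varphi$ and $t=1$ for $\psi_1$.

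Do this for each particle $i$, with the other particles as the $\y_j$, and sum over $i$. On sparse functions the result is
\beq\label{lo1}
H_0\ge(1-C\eta)K_<+\tfrac12\eps K_>-C\eps^{-3}D'+(1-C\eps)\,4\pi a\sum_{i\ne j}u_{ij}P_i\frac{\tilde b(\x_j^\perp)^2}{1+\Lambda_{ij}},
\eeq
where $\Lambda_{ij}$ is $\Lambda_j$ with particle $i$ omitted.

It remains to estimate the last factor, at fixed longitudinal coordinates. It commutes with $P_i$. Since $b$ is bounded and $\|\tilde b-b\|_2\le R_0a\|\nabla b\|_2$,
\beq\label{bt}
\frac{\tilde b(\x_j^\perp)^2}{1+\Lambda_{ij}}\ge(1-t-Ca)\|b\|_4^4\,P_j-\frac CtQ_j-C\Lambda_{ij}\qquad(0<t<1).
\eeq
We take $t=\eps$. The ground state energy of the 2D hydrogen atom gives $|\x^\perp-\y^\perp|^{-1}\le\xi(A+e^\perp)+1/\xi$ for every $\xi>0$. With $\xi=\lambda/\eps$,
\[
\Lambda_{ij}\le C\eps+C\frac{a\lambda}\eps\sum_{k\ne i,j}e^{-|z_j-z_k|}A_k .
\]
In a sparse configuration $a\sum_iu_{ij}\le2\lambda/d$ and $a\sum_je^{-|z_j-z_k|}\le C\lambda$. Therefore
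\[
a\sum_{i\ne j}u_{ij}P_i\Lambda_{ij}\le C\eps(D+D')+\frac{C\lambda^3}{\eps d}K .
\]
As $\lambda^3/(\eps d)\le\eta$, the last term of (\ref{lo1}) is at least $(1-C\eps)(g/2a)D-C\eps^{-1}D'-C\eta K$. The Lemma follows from (\ref{DW}) and $\eta\ll\eps$.
\end{proof}

The restriction to sparse functions has to be removed from both bounds. The first step is to show that a crowded window has a large energy per particle compared to $\mu$.

\begin{lem}
Both $H_0$ and $K+W$ are bounded below by $c\,(\theta/\eps)\sum_\alpha n_\alpha\,1(n_\alpha\ge M/6)$.
\end{lem}

\begin{proof}
Divide each window into $\lceil1/\eps\rceil$ equal slabs, whose length lies between $1/(2\lambda)$ and $1/\lambda$. Impose Neumann conditions and drop the interactions between slabs. Let $G$ be either Hamiltonian for $n\le M$ particles in one slab.

For $H_0$, repeat the proof of (\ref{dys}) with $v_j$ and $\sigma_j$ restricted to the slab. Take for $\chi$ an extension of $Q\psi$ to $\R^3$ with $\|\chi\|^2_{H^1}\le C\langle\psi,h\psi\rangle$. The slab contains the upper or the lower half of each $\sigma_j$, so $\tilde b$ is replaced by at least $\tilde b/2$. Now use (\ref{sob}) with $t=1$ and $m$ uniform on the slab. The kinetic error has coefficient $Can/\lambda\le C$, and we get
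\[
CG\ge a\lambda\sum_{i\ne j}P_i\frac{\tilde b(\x_j^\perp)^2}{1+\Lambda_{ij}}\ge a\lambda\sum_{i\ne j}\big[c-C(Q_i+Q_j+\Lambda_{ij})\big].
\]
The second step is (\ref{bt}) with $t=\frac12$. For $K+W$, (\ref{sob}) gives $CG\ge a\lambda\sum_{i\ne j}P_iP_j$ directly, and hence the same bound.

Now $Q\le A/\omega_1$ and $\Lambda_{ij}\le C\lambda+Ca\sum_kA_k$. Thus $CG\ge ca\lambda n(n-1)-C\lambda^2\sum_kA_k$, and so $G\ge ca\lambda n(n-1)$. The lowest energy in a slab is superadditive in $n$, so for every $n$ it is at least $ca\lambda n\min\{n-1,M\}$.

If $n_\alpha\ge M/6$, at least half of the particles in $I_\alpha$ lie in slabs that contain $c\eps M$ particles or more. Their energy is at least $ca\lambda\eps Mn_\alpha=c(\theta/\eps)n_\alpha$.
\end{proof}

Cutoffs on local particle numbers are also used, in a different way, in the trial states of \cite{BOS}. Here we remove each crowded region as a whole. The energy gain then outweighs the entropy even when $T\gg\mu$.

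\begin{lem}
For $G=H_0$ on $\F$, and for $G=G_+$ on $\F_<$,
\[
\ln Z[G]\le\ln Z_s[(1-\eta)G]+C\eta B .
\]
\end{lem}

\begin{proof}
All cutoffs in this proof depend only on the $z_i$, so they preserve $\F_<$.

\emph{Marking.} Put $\nu_\alpha=\sum_i(1-{\rm dist}(z_i,I_\alpha)/\ell)_+^2$. Then $n_\alpha\le\nu_\alpha\le n_{\alpha-1}+n_\alpha+n_{\alpha+1}$ and $|\nabla\nu_\alpha|^2\le4\theta\nu_\alpha$. Let $\vartheta_\alpha$ be $0$ for $\nu_\alpha\le M/2$, $\pi/2$ for $\nu_\alpha\ge M$, and linear in between. Localize with the functions $\prod_{\alpha\in S}\sin\vartheta_\alpha\prod_{\alpha\notin S}\cos\vartheta_\alpha$, where $S$ runs over the finite sets of windows. By Lemma 3 the localization error is
\[
\sum_\alpha|\nabla\vartheta_\alpha|^2\le\frac{C\theta}M\,\#\{\alpha:\nu_\alpha>M/2\}\le\frac{C\eps}{M^2}\,G\le\eta G .
\]

\emph{Removal.} In the sector $S$ let $\hat S$ be the union of the windows in $S$ and their neighbors. Remove particles with $\phi_i=\frac\pi2(1-{\rm dist}(z_i,\hat S)/\ell)_+$. The kept particles are sparse. The angles vary in at most $2|S|$ windows, none of which is in $S$, so the error in (\ref{ims}) is at most $C\theta M|S|$. We drop the interactions between the kept and the removed particles. This lowers $X$ too, because $q\min\{q,2M\}$ is superadditive.

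The removed particles lie in at most $5|S|$ windows. Let $N'$ be their number, and let $N''$ be the number of them in windows that hold at least $M/6$ of them. Each $\alpha\in S$ has $\nu_\alpha\ge M/2$, so $N''\ge M|S|/18$ and $N'\le16N''$. We have $G\ge K$, $V\ge0$ and $\theta M/\eps\ge\ell/\eps^2$. Lemma 3 therefore gives, for the removed particles,
\beq\label{res}
(1-\eta)G+\V-C\theta M|S|\ge\tfrac12(K+\V)+2\theta N'+c\,\ell\eps^{-2}|S| .
\eeq

\emph{Summation.} Let $S'$ be the set of windows occupied by removed particles. Then $|S|\ge|S'|/5$ and $(\theta-\mu)N'\ge-\mu|S'|$. Each element of $S$ is equal or adjacent to an element of $S'$, so at most $8^{|S'|}$ sets $S$ belong to a given $S'$.

Let $Z_\alpha$ be the partition function of the ideal gas with one-particle operator $\frac12(h+V)+\theta$ in $I_\alpha$, with Neumann conditions. Dropping $V$ gives $\ln Z_\alpha\le C\ell$. The Golden-Thompson inequality gives $\ln Z_\alpha\le C\theta^{-1}\int_{I_\alpha}e^{-\beta V/2}$. Hence $Z_\alpha-1\le Z_\alpha\ln Z_\alpha\le e^{C\ell}\int_{I_\alpha}e^{-\beta V/2}$. Summing over $S'$, we find
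\[
Z[G]\le Z_s[(1-\eta)G]\prod_\alpha\Big(1+8e^{\beta\mu-c\beta\ell/\eps^2+C\ell}\int_{I_\alpha}e^{-\beta V/2}\Big).
\]
Since $\beta\ge1/T_0$ and $\eps$ is small, the product is at most $e^{C\eta B}$.
\end{proof}

The Fock space is the tensor product of the Fock spaces over the ranges of $P$ and $Q$. Accordingly $Z[G_\pm]=Z^{\rm 1D}_\pm Z^\perp_\pm$, where
\[
-T\ln Z^{\rm 1D}_\pm=\Omega^{\rm 1D}\big(1\pm C_1\eta,(1\pm C_1\eps)g\big).
\]

\begin{lem}
$\ln Z_-^\perp-C\eta B\le-\beta\Omega^\perp\le\ln Z_+^\perp+C\eta B$.
\end{lem}

\begin{proof}
First omit $X$. Mode $m\ge1$ is then an ideal gas with one-particle operator $k_m=t_m(-\partial_z^2+\omega_m)+V$. We allow any $|t_m-1|\le C_1\eta$ if $\omega_m\le\eps^{-2}$, and $t_m\in\{\eps/5,1\}$ otherwise. The kernel of $e^{-\tau k_m}$ is at most $(4\pi t_m\tau)^{-1/2}e^{-\tau t_m\omega_m}$. For $\tau\ge\beta/2$ its trace is at most this number times $\int e^{-\beta V/2}$. The number of $\omega_m$ below $\omega$ grows at most polynomially in $\omega$, and the high modes have $t_m\omega_m\ge\sqrt{\omega_m}/5\ge1/(5\eps)$.

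Expanding in powers of the fugacity now gives three facts.
\begin{itemize}
\item[(i)] The high modes contribute at most $C\eta B$ to $\ln Z$.
\item[(ii)] $\beta\langle K_<\rangle\le CB$. Hence changing $t_m$ to $1$ in the low modes changes $\ln Z$ by at most $C\eta B$.
\item[(iii)] At any chemical potential up to $\mu+\omega_1/8$, the 1D density is at most $C$ and $\beta\langle\N\rangle\le CB$.
\end{itemize}
By Wick's theorem $\langle q_k^2\rangle\le\langle q_k\rangle+2\langle q_k\rangle^2$. So in the ideal gases of (iii),
\beq\label{qq}
\beta\,\frac\eps M\sum_k\langle q_k^2\rangle\le\frac{C\eps}MB\le C\eta B .
\eeq
The bound on $Z^\perp_+$ follows from the Peierls-Bogoliubov inequality.

For $Z_-^\perp$, convexity shows that the term $-C_1X$ raises $\ln Z$ by at most $\beta C_1\langle X\rangle$, with the expectation taken in the \emph{perturbed} state. We estimate it with Ginibre's loop representation \cite{ginibre}. The ideal gas is a Poisson process of Brownian loops in $z$, labeled by $m$, and the perturbation is the weight $\exp(C_1\int_0^\beta X\,d\tau)$. One more particle increases $X$ by at most $4\eps$. Adding a loop of winding number $n$ therefore multiplies the weight by at most $e^{n\beta\omega_1/8}$.

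By Mecke's formula \cite{LP}, the factorial moment measures of the weighted process are bounded by those of the Poisson process at chemical potential $\mu+\omega_1/8$. Since $q_k$ is a sum of nonnegative contributions of the loops, (\ref{qq}) holds in the perturbed state as well.
\end{proof}

The Theorem now follows. Lemmas 4, 2 and 5 give
\[
-\beta\Omega^{\rm QM}=\ln Z[H_0]\le\ln Z[G_-]+C\eta B\le\ln Z_-^{\rm 1D}-\beta\Omega^\perp+C\eta B .
\]
Lemmas 5, 4 and 1 give
\[
\ln Z_+^{\rm 1D}-\beta\Omega^\perp\le\ln Z_s[(1-\eta)G_+]+C\eta B\le\ln Z[H_0]+\ln Z[K+R^{-2}\N]+C\eta B .
\]
Finally, $\ln Z[K+R^{-2}\N]\le Ce^{\beta(\mu-R^{-2})}\int e^{-\beta V}\le C\eta B$. This proves (\ref{main}).

\medskip
We turn to the three consequences.

\begin{proof}[Proof of (\ref{gs})]
Take $\kappa=1/20$ and $\theta=C_0(\sqrt a+\mu_N)$. Let $E(n)=E^{\rm QM}(n)-ne^\perp$, and let $E_\pm(n)$ be the ground state energies of the lowest-mode parts of $G_\pm+\V$. Every removed particle has energy at least $\theta$, by (\ref{res}) and $R^{-2}\ge\theta$. So does every excited particle in $G_-$, because $X\le2\eps\sum_kq_k$. The form inequalities proved above therefore yield
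\[
E(N)\ge\min_{n\le N}\big[E_-(n)+\theta(N-n)\big],\qquad E_+(N)\ge\min_{n\le N}\big[E(n)+\theta(N-n)\big].
\]
We show that adding a particle to $n<N$ others costs at most $C\mu_N$. For large $C_0$ both minima are then attained at $n=N$, and (\ref{gs}) follows since $V\ge0$.

Trial functions need not be symmetric, because the absolute ground state energy is the bosonic one. For $E_-$, multiply the $n$-particle function by $\varphi(z)$, where we may take $\varphi\ge0$. For $E$, multiply it by $b\varphi F/\|b\varphi F\|$, where the norm is taken in the new variable $\x$ and
\[
F=\min\Big\{1,\Big(\frac{\min_j|\x-\x_j|}{R_0a}-1\Big)_+\Big\}.
\]
The squared norm is at least $1-CNa^3\|\varphi\|_\infty^2\ge\frac12$. The new factor is real and normalized, so there is no cross term in the kinetic energy. The gradients of $F$ in all variables cost at most $CNa\|\varphi\|_\infty^2$, and the new particle has no interaction energy.
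\end{proof}

\begin{proof}[Proof of (\ref{press}) and (\ref{dens})]
For the 1D gas, disjoint intervals of length $l$ with Dirichlet conditions give an upper bound on $\Omega^{\rm 1D}$. Localizing the particles, as in (\ref{ims}), into such intervals overlapping by $\sqrt l$ gives a lower bound, with $\mu$ shifted by $C/l$. Let the size of the system tend to infinity, and then $l$.

This shows first that periodic and Dirichlet conditions give the same pressure. By scaling $z$, the pressure of (\ref{ham1}) is $t^{-1/2}p^{\rm YY}(T,\mu,g/\sqrt t)$. Moreover $p^{\rm YY}$ is at least the free Fermi pressure, which exceeds $cT^{3/2}\min\{1,e^{\beta\mu}\}$. Thus $\mathcal R/L\le C\eta\,p^{\rm YY}$, and (\ref{main}) gives (\ref{press}).

In Case 3, perturb the potential so that $V(Nx/\gamma)=\gamma^2(|x|^s+Y(x))$ with $Y$ bounded and continuous. Adding a constant to $V$ and $\mu$ keeps $V\ge0$. Since $\gamma r\sim a/r\to0$, we may take $\theta=\sqrt{a/r}$, and both $\mathcal R$ and $\Omega^\perp$ are $o(N\gamma^2)$. The same bracketing, with the ideal gas controlling large $|x|$, gives
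\[
\frac{\Omega^{\rm QM}}{N\gamma^2}\to-\int p^{\rm YY}\big(\tilde T,\tilde\mu-|x|^s-Y(x),\tilde g\big)\,dx .
\]
The left side is concave in $Y$ and the limit is differentiable. Hence the derivatives at $Y=0$ converge, which is (\ref{dens}).
\end{proof}

\begin{proof}[Proof of (\ref{free})]
Let $p$ be $p^{\rm QM}$ or either of its two bounds from (\ref{press}). Comparison with the ideal gas gives $p(0)\le C$. The 1D ground state energy density is at most $g\rho^2/2$, so $p(\theta)\ge c\theta^2/a$. For large $C_0$ we get $p(\theta)-p(0)\ge\theta\rho$, and by convexity all three Legendre transforms may be restricted to $\mu\le\theta$.

It follows that $f^{\rm QM}(\rho)$ lies between two minima like the one in (\ref{free}). In these, $f^{\rm YY}(\rho',g)$ is replaced by $tf^{\rm YY}(\rho'/t,g')$ with $|t-1|\le C\eta$ and $|g'/g-1|\le C\eps$.

The function $I(\rho)=f^{\rm YY}(\rho,g)-f^{\rm YY}(\rho,0)$ is increasing and concave in $g$, so the change of $g$ costs at most $C\eps I$. First order perturbation theory is an upper bound and gives $I\le g\rho^2$. Comparison with free fermions gives $I\le C\rho^2(\rho+\sqrt T)$.

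The derivative with respect to $t$ is minus the pressure at density $\rho'/t$. By convexity the pressure at density $\rho$ is at most
\[
f^{\rm YY}(2\rho)-2f^{\rm YY}(\rho)\le I(2\rho)+CT\min\{\rho,\sqrt T\},
\]
where the last term bounds the ideal Bose pressure at density $2\rho$. Since $\eta\le\eps$, (\ref{free}) follows.
\end{proof}

In summary, a repulsive 3D Bose gas with $a\ll r$ and $\mu\ll1/r^2$ has the thermodynamics of a Lieb-Liniger gas together with ideal gases in the excited transverse modes. This holds in any longitudinal potential and for all $T\lesssim1/r^2$, with enough accuracy to reach the quasicondensate crossover. The exponents in $\eps$ and $\eta$ have not been optimized. The regimes $\mu\gtrsim1/r^2$ and $T\gg1/r^2$ are not covered by the Theorem.

\end{document}
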